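\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\W}{{\cal W}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}

\begin{document}
\title{Anderson localization of a quantum bright soliton in the full many-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Attractive bosons on a line bind into a bright soliton, whose center of mass is expected to localize in a disorder potential. This expectation rests on an effective Hamiltonian in which the soliton shape is frozen. We remove this approximation. For a smooth bounded potential, small compared with the energy still needed to break the soliton, we show that the $N$-body Schr\"odinger equation is exactly equivalent to a local one-body equation with an energy-dependent potential. For disorder of the alloy type we prove that the $N$-body spectrum in this energy range consists of exponentially localized states, for every $N\ge2$ and however weak the disorder. Their inverse localization length agrees with that of the effective Hamiltonian, to all orders in the disorder strength, up to an error $O(\ln N/N)$ in the mean over energy. At weak disorder we obtain it in closed form for every $N$. It exceeds the frozen-shape value by a factor which, for large $N$, approaches $e^2$ at the break-up threshold.
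\end{abstract}

\maketitle

\section{Introduction}

In one dimension (1D), an arbitrarily weak random potential is enough to stop a wave. Interference between scattering paths turns the eigenstates into exponentially decaying functions, a phenomenon known as Anderson localization \cite{anderson,gmp}. It has been seen directly with cold atoms, under conditions where the interactions between them are negligible \cite{billy,roati}.

Attractive interactions lead to the opposite situation. The atoms form a single bound state \cite{mcguire}, the bright soliton, which has also been produced in the laboratory \cite{solexp}. Sacha, M\"uller, Delande and Zakrzewski \cite{smdz} predicted that this object localizes as a whole. The underlying theory was set out in Ref.~\cite{sdz}. There the Bogoliubov modes of the soliton are put in their vacuum, which leaves a single particle moving in the disorder potential smoothed by the mean field density. Its localization length was studied in Refs.~\cite{smdz,sdz,muller}.

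Localization is a statement about infinite distances and times, so even a small neglected coupling could matter. Delande {\it et al.} \cite{delande} raised this question and found good agreement with many-body simulations of up to 25 atoms over a finite time. Weiss and Castin \cite{weiss} wrote an exact but nonlocal equation for the center of mass (CM), and derived rigorous error bounds for scattering on one barrier. Their small parameter contains the inverse of the transmission amplitude, and does not control a long disordered sample. Other composite particles have been treated by approximate and numerical methods \cite{dorokhov,suzuki}. Published proofs of localization for interacting particles cover strong disorder, the edge of the spectrum, weak interactions \cite{multi,ekanga}, or tightly bound droplets on a lattice \cite{droplet}. A soliton flying above a weak potential belongs to none of these regimes.

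The purpose of this paper is to prove localization of the soliton in the $N$-body problem itself, and to find its localization length. We first replace the effective Hamiltonian of Ref.~\cite{sdz} by an exact local equation, Eqs.~\eqref{exact}-\eqref{error}. We then show that the $N$-body eigenstates are exponentially localized, Eq.~\eqref{loc}. Finally we determine their decay rate, for large $N$ at fixed disorder, Eqs.~\eqref{largeN1}-\eqref{largeN2}, and for weak disorder at fixed $N$, Eq.~\eqref{born}. The potential is assumed throughout to be bounded and to satisfy condition~\eqref{cond}.

\section{Many-body description}
\label{mb}

\subsection{Hamiltonian of a bright soliton in a disorder potential}
\label{mba}

Consider $N\ge2$ bosons with the Hamiltonian
\be
\sum_{j=1}^N\left[-\frac12\partial_{z_j}^2+V(z_j)\right]-\sum_{i<j}\delta(z_i-z_j).
\ee
The units are those of Ref.~\cite{sdz}, where the soliton has the width $\xi=2/N$ and the chemical potential $\mu=-N^2/8$. We put $z_j=\xi(q+y_j)$ with $\sum_jy_j=0$, so that $q$ is the CM position in units of $\xi$. We subtract the energy $-N(N^2-1)/24$ of the free soliton at rest and multiply by $2N\xi^2$. This gives
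\bea
H&=&-\partial_q^2+A+U(q),\label{ham}\\
A&=&-N\nabla_y^2-4\sum_{i<j}\delta(y_i-y_j)+\frac{N^2-1}{3},\\
U(q)&=&\frac1N\sum_jv(q+y_j),\quad v(x)=\frac{N^2V(\xi x)}{|\mu|}.
\eea
A free soliton of momentum $P_q$ now has the energy $E=k^2$, with $k=P_q\xi$. We regard a wavefunction $\Psi(q)$ as a vector in the space of symmetric square integrable functions of $y$. The symbols $\la\cdot|\cdot\ra$ and $\|\cdot\|$ refer to that space unless stated otherwise.

The spectrum of $A$ is known from the Bethe ansatz \cite{mcguire,complete}. It consists of the simple eigenvalue $0$, with the normalized eigenvector
\be
\chi(y)\propto\exp\Big(-\frac1N\sum_{i<j}|y_i-y_j|\Big),
\ee
and of the continuum $[N-1,\infty)$ of broken solitons. Thus
\be
A\ge(N-1)Q,\qquad Q=1-|\chi\ra\la\chi|.
\label{gap}
\ee

The diagonal element of the potential is the convolution
\be
W(q)=\la\chi|U(q)\chi\ra=(\rho_N*v)(q),
\ee
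where $\rho_N$ is the probability density of $y_1$ in the state $\chi$. Its Fourier transform is known \cite{calogero,caux} and is quickly recovered. For $y_1<\dots<y_N$, the spacings $d_m=y_{m+1}-y_m$ are independent exponential variables with rates $2m(N-m)/N$, and $Ny_n=\sum_{m<n}md_m-\sum_{m\ge n}(N-m)d_m$. Hence $F_N(k)=\int dy\,\rho_N(y)e^{2iky}$ is the mean over $n$ of
\be
\prod_{j=N-n+1}^{N-1}\Big(1-\frac{ik}{j}\Big)^{-1}\;\prod_{j=n}^{N-1}\Big(1+\frac{ik}{j}\Big)^{-1}.
\ee
After multiplication by $\prod_{j<N}(1+k^2/j^2)$, the sum of these terms is the coefficient of $t^{N-1}$ in $(1-t)^{-1+ik}(1-t)^{-1-ik}$, which equals $N$. Therefore
\be
F_N(k)=\prod_{j=1}^{N-1}\Big(1+\frac{k^2}{j^2}\Big)^{-1}.
\label{form}
\ee

The limit $F_\infty=\pi k/\sinh\pi k$ corresponds to the mean field profile $\rho_\infty=1/(2\cosh^2y)$. The effective Hamiltonian of Ref.~\cite{sdz} is $-\partial_q^2+W_\infty$, with $W_\infty=\rho_\infty*v$. By \eqref{form}, $\rho_\infty$ is the convolution of $\rho_N$ with an even density of variance $\sum_{j\ge N}1/(2j^2)\le1/[2(N-1)]$. For $v\ge0$, the factor $j=1$ in \eqref{form} ensures that $|W''|\le4\sup v$. Consequently
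\be
|W-W_\infty|\le\frac{\sup v}{N-1}.
\label{shape}
\ee

The coupling to the internal excitations is the vector $b(q)=QU(q)\chi$. Since $A\chi=0$, we have $\la U\chi|A|U\chi\ra=N\int dy\,\chi^2|\nabla_yU|^2\le\sup|v'|^2$. Equation~\eqref{gap} then gives
\be
\|b(q)\|^2\le\frac{\sup|v'|^2}{N-1}.
\label{coupling}
\ee

\subsection{Deformation of the soliton shape}
\label{mbb}

Let us choose an energy window $[0,E_1]$ below the break-up threshold, and put $\kappa^2=N-1-E_1>0$. We assume that $v$ is continuously differentiable and that
\be
0\le v\le c_0\kappa^2,\qquad |v'|\le c_0\kappa^3.
\label{cond}
\ee
Here $c_0$ is a sufficiently small numerical constant, independent of $N$ and $E_1$. The lower bound on $v$ only fixes the origin of energy. Any window below the threshold is allowed if the potential is weak enough. Any fixed potential and window are allowed if $N$ is large enough. We write $\delta=\sup|v'|/\kappa^3\le c_0$, so that $\|b\|\le\delta\kappa^2$ and $\|b'\|\le\delta\kappa^3$. The letter $C$ denotes numerical constants. The letter $K$ denotes constants which may depend on $N$ and on the other fixed parameters.

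We treat the Schr\"odinger equation
\be
\Psi''=[A+U(q)-\zeta]\Psi
\label{schr}
\ee
as an evolution equation in $q$, as is done for elliptic problems in cylinders \cite{spatial}. The energy $\zeta=k^2$ may be complex, within a distance $\kappa^2/16$ of $[0,E_1]$. This implies $|\im k|\le\kappa/4$. Solutions are meant in the weak sense. Multiplied by a smooth cutoff in $q$ they belong to the domain of $-\partial_q^2+A$, so $\|\Psi(q)\|$ is bounded by the $L^2$ norm of $\Psi$ on $[q-1,q+1]$ times a constant. We call a solution {\it admissible} if
\be
\|\Psi\|_{q_0}=\sup_q\,e^{-\kappa|q-q_0|/2}\|\Psi(q)\|<\infty.
\ee
This property does not depend on $q_0$. All normalizable eigenstates are admissible.

Write $\Psi=f\chi+\Phi$, where $\Phi=Q\Psi$ is the deformation of the soliton. On the range of $Q$, the Green function of $-\partial_q^2+A-\zeta$ is
\be
R(s)=\int_0^\infty\frac{dt}{\sqrt{4\pi t}}\;e^{-s^2/4t+\zeta t}\,Qe^{-tA}.
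\label{green}
\ee
By \eqref{gap}, with $\kappa_1=\sqrt{15}\,\kappa/4$,
\be
\|R(s)\|\le\frac{e^{-\kappa_1|s|}}{2\kappa_1},\qquad \|R'(s)\|\le\frac{e^{-\kappa_1|s|}}{2}.
\label{rbound}
\ee
Every nonzero solution of $\Phi''=(A-\zeta)\Phi$ in the range of $Q$ grows at least at the rate $\kappa_1>\kappa/2$ in one direction. For admissible $\Psi$, Eq.~\eqref{schr} is therefore equivalent to
\bea
f(q)&=&f(q_0)\cos k(q-q_0)+f'(q_0)\frac{\sin k(q-q_0)}{k}\cr
&&+\int_{q_0}^qds\,\frac{\sin k(q-s)}{k}\la\chi|U(s)\Psi(s)\ra,\label{intf}\\
\Phi(q)&=&-\int ds\,R(q-s)U(s)\Psi(s).\label{intphi}
\eea
We use $|k^{-1}\sin ks|\le|s|e^{\kappa|s|/4}$ and \eqref{rbound}. In the norm $\|\cdot\|_{q_0}$, the two integral operators are then bounded by $16c_0$ and $3c_0$, respectively. The iteration of \eqref{intf}-\eqref{intphi} converges for $c_0<1/40$. Thus the admissible solutions form a two-dimensional space, labeled by $f(q_0)$ and $f'(q_0)$ at an arbitrary point $q_0$. They are analytic in $\zeta$, and real when $\zeta$ and the labels are real. They obey $\|\Psi\|_{q_0}\le Cn_0$, where $n_0=|f(q_0)|+|f'(q_0)|/\kappa$.

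Next we insert $QU\Psi=fb+QU\Phi$ in \eqref{intphi}. This gives $\|\Phi\|_{q_0}\le C\delta n_0+3c_0\|\Phi\|_{q_0}$. Using also the bound on $R'$, we conclude that
\be
\|\Phi(q_0)\|+\|\Phi'(q_0)\|/\kappa\le C\delta\,n_0.
\label{deform}
\ee
At every point, the deformation of the soliton is small and is determined by the local values of $f$ and $f'$.

\section{Exact one-body description}
\label{one}

\subsection{Equivalent local potential}
\label{onea}

The projection of \eqref{schr} on $\chi$ is $f''=(W-\zeta)f+\la b|\Phi\ra$. Since $\Phi(q)$ is linear in $f(q)$ and $f'(q)$, we may write
\be
\la b|\Phi\ra=a(q)f+c(q)f',
\label{ac}
\ee
with the same functions $a$ and $c$ for all admissible solutions. They are continuously differentiable, as is seen by solving \eqref{ac} for two independent solutions. Let $\Psi_1$ and $\Psi_2$ have the labels $(f,f')=(1,0)$ and $(0,1)$ at $q_0$. At that point,
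\bea
a&=&\la b|\Phi_1\ra,\qquad c=\la b|\Phi_2\ra,\cr
c'&=&\la b'|\Phi_2\ra+\la b|\Phi_2'\ra-a-c^2.
\label{acc}
\eea
The last relation is the derivative of \eqref{ac} for $\Psi_2$, for which $f''(q_0)=c$. By \eqref{deform}, the three quantities $|a|$, $\kappa|c|$ and $|c'|$ are at most $C\delta^2\kappa^2$.

The term $cf'$ can be removed with the help of the Wronskian, an idea that goes back to the theory of the nuclear optical potential \cite{fiedeldey}. Let $(\cdot,\cdot)$ be the scalar product without complex conjugation. For two admissible solutions,
\be
(\Psi,\tilde\Psi')-(\Psi',\tilde\Psi)=J(q)\,(f\tilde f'-f'\tilde f),
\label{wronski}
\ee
where $J(q_0)=1+(\Phi_1,\Phi_2')-(\Phi_1',\Phi_2)$ at $q_0$. Thus $|J-1|\le C\delta^2$ everywhere. The left hand side of \eqref{wronski} does not depend on $q$, because $A+U$ is real and symmetric. The last factor has the logarithmic derivative $c$. Hence $J'=-cJ$, and the function $\psi=\sqrt J\,f$ satisfies
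\be
-\psi''+\W(q;\zeta)\,\psi=\zeta\psi,
\label{exact}
\ee
with $\W=W+a+c^2/4-c'/2$.

We have obtained the first result. {\it Under condition \eqref{cond}, the map $\Psi\mapsto\psi$ is a one-to-one correspondence between the admissible solutions of the $N$-body equation and the solutions of \eqref{exact}. The potential $\W$ is analytic in $\zeta$, real for real $\zeta$, and}
\be
|\W(q;\zeta)-W(q)|\le\frac{C\sup|v'|^2}{(N-1-E_1)^2}.
\label{error}
\ee
By \eqref{deform}, the quantities $\|\Psi\|+\|\Psi'\|/\kappa$ and $|\psi|+|\psi'|/\kappa$ agree up to a numerical factor. No error builds up with the length of the sample.

From now on we keep $\zeta$ within a distance $\kappa^2/32$ of $[0,E_1]$. For small $c_0$, Cauchy's inequalities and \eqref{error} then give
\be
|\partial_\zeta\W|\le\frac12,\qquad|\partial_\zeta^2\W|\le\frac{C}{\kappa^2}.
\label{slow}
\ee

\subsection{Dependence on distant disorder}
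\label{oneb}

The value $\W(q_0;\zeta)$ depends on the potential on the whole line. We now show that the influence of distant regions is exponentially small.

Let $r=\max_j|y_j|$. We have $|\nabla_yr|\le1$ and $\chi\le Ke^{-r/2}$. Since $A\ge0$, the real part of $e^{\sigma r}Ae^{-\sigma r}$ is at least $-N\sigma^2$. This gives the standard bound $\|e^{\sigma r}e^{-tA}e^{-\sigma r}\|\le e^{N\sigma^2t}$ \cite{davies}. The norm of $e^{\sigma r}Qe^{-tA}e^{-\sigma r}$ is thus at most $Ke^{Nt/16}$ for $\sigma=1/4$, and at most $e^{-(N-1)t}$ for $\sigma=0$. By the three-lines theorem, for $0<\sigma<1/4$ it is at most
\be
K^{4\sigma}\exp\{-[(1-4\sigma)(N-1)-\sigma N/4]\,t\}.
\ee
For small $\sigma$, the bounds \eqref{rbound} therefore hold for $e^{\sigma r}Re^{-\sigma r}$ with arbitrarily small changes of the constants. Fixing such a $\sigma$, we can iterate \eqref{intf}-\eqref{intphi} for $e^{\sigma r}\Psi$, and find
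\be
\|e^{\sigma r}\Psi(s)\|\le Kn_0\,e^{\kappa|s-q_0|/2}.
\label{bound}
\ee

Now take two potentials $v$ and $\tilde v$ obeying \eqref{cond}, both bounded by $\Lambda$ together with their derivatives. Suppose that $|v-\tilde v|+|v'-\tilde v'|\le\tau$ within a distance $d$ of $q_0$, and put $\epsilon=\tau+\Lambda e^{-\sigma d}$. The difference $U(s)-\tilde U(s)$ exceeds $\tau$ only where $r>d-|s-q_0|$. Hence \eqref{bound} gives
\be
\|[U(s)-\tilde U(s)]\Psi(s)\|\le K\epsilon\,n_0\,e^{(\kappa/2+\sigma)|s-q_0|}.
\ee
For two solutions with the same labels, $\Psi-\tilde\Psi$ obeys the integral equations of $\tilde v$ with this source. Their iteration still converges when $\kappa/2$ is replaced by $\kappa/2+\sigma$, provided $\sigma$ is small. Therefore $\Phi_i(q_0)$ and $\Phi_i'(q_0)$ change by at most $K\epsilon$. So do $W$, $b$ and $b'$, by the decay of $\chi$. Each scalar product in \eqref{acc} has two factors of size at most $K\Lambda$. At the point $q_0$ we arrive at
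\bea
|W-\tilde W|&\le&K\epsilon,\cr
|(\W-W)-(\tilde\W-\tilde W)|&\le&K\Lambda\epsilon.
\label{local}
\eea

\section{Anderson localization}
\label{al}

We take a disorder potential of the alloy type,
\be
v(x)=\lambda\sum_{n}\omega_n\,u(x-x_0-n\ell).
\label{alloy}
\ee
The profile $u\ge0$ is continuously differentiable, has compact support, and satisfies $\sum_nu(x-n\ell)=1$. The $\omega_n\in[0,1]$ are independent and identically distributed, with a bounded probability density whose support contains $0$. The offset $x_0$ is uniform in $[0,\ell)$, which makes $v$ stationary and ergodic. The strength $\lambda>0$ is any number for which \eqref{cond} holds for all $\omega_n\in[0,1]$. An overbar denotes the average over the disorder. Almost surely there are arbitrarily long stretches where $v$ is arbitrarily small, so the spectrum of $H$ fills the whole window $[0,E_1]$.

The potential $\W$ is again stationary and ergodic. Let $T_L$ be the transfer matrix of \eqref{exact} over a length $L$. We define the Lyapunov exponent by
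\be
\gamma(\zeta)=\lim_{L\to\infty}\frac2L\,\overline{\ln\|T_L(\zeta)\|}.
\ee
With the factor 2, it refers to the probability density, as in Ref.~\cite{sdz}.

\subsection{Kotani approach}
\label{ala}

We first show that $\gamma(E)>0$ for almost every $E\in[0,E_1]$. The usual theorems do not apply, since $\W$ depends on the energy and on infinitely many $\omega_n$. We adapt Kotani's argument \cite{kotani}, whose extension to a monotonic dependence on a parameter was developed in Ref.~\cite{avila}. Up to Eq.~\eqref{kot} we use only stationarity, ergodicity and \eqref{slow}.

Let $\zeta=E+i\eta$ with $\eta>0$, let $p=\zeta-\W$, and let a dot denote $\partial_\zeta$. From \eqref{slow},
\be
\im p\ge\eta/2,\qquad \dot p=\im p/\eta+O(\eta).
\label{pprop}
\ee
The first inequality makes $-\partial_q^2-p$ invertible on each half-line with a Dirichlet condition. Hence there are solutions $\psi_\pm$ that are square integrable at $\pm\infty$. The functions $m_\pm=\pm\psi_\pm'/\psi_\pm$ are analytic in $\zeta$, and continuous under bounded, locally uniform convergence of $\W$. From $(\im\psi^*\psi')'=-|\psi|^2\im p$ we get $\im m_\pm\ge\eta(1+|m_\pm|^2)/K$. Thus $m_\pm$ and $1/\im m_\pm$ are bounded at fixed $\eta$. The function $G=-1/(m_++m_-)$ has a positive imaginary part.

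The Riccati equations $\pm m_\pm'+m_\pm^2=-p$ imply
\bea
(\ln G)'&=&m_+-m_-,\cr
\pm(\ln\im m_\pm)'&=&-2\re m_\pm-\im p/\im m_\pm,\cr
(G\dot m_+)'&=&\dot m_+-\dot p\,G.
\label{ricc}
\eea
The left hand sides average to zero. So $\overline{m_+}=\overline{m_-}\equiv w$, and $|\psi_\pm|$ behave as $e^{\pm q\re w}$. We obtain
\be
\gamma=-2\re w=\overline{\im p/\im m_\pm},\qquad\dot w=\overline{\dot p\,G}.
\label{wid}
\ee
Put $M=1/\im m_++1/\im m_-$. Since $|G|\le M/4$, Eqs.~\eqref{pprop} and \eqref{wid} give $\eta\overline{|G|}\le\gamma$. Therefore
\be
\partial_\eta\gamma=2\im\dot w=2\,\overline{(\im p/\eta)\,\im G}+O(\gamma).
\label{deta}
\ee

In particular, the harmonic function $\partial_\eta\gamma$ is bounded from below. By Fatou's theorem it has a finite limit as $\eta\to0$, for almost every $E$. The lower bound also shows that $\gamma(E+i\eta)$ has a limit for every $E$. This limit is $\gamma(E)$, because $\gamma$ is subharmonic and a segment is not thin at its end point \cite{ransford}.

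Introduce $s_\pm=(m_\pm-i)/(m_\pm+i)$, which obey $|s_\pm|<1$, and $\varrho=(m_++m_-^*)/(m_++m_-)$. Direct algebra gives
\bea
M-4\im G&=&M|\varrho|^2,\cr
|s_+-s_-^*|&=&\frac{2|\varrho|\,|m_++m_-|}{|m_++i|\,|m_-+i|}\le\sqrt{2M}\,|\varrho|.
\eea
In the last step we used $|m_++m_-|\le|m_++i|+|m_-+i|$ and $|m+i|^2\ge4\im m$. We multiply the first line by $\im p/\eta\ge1/2$ and average. With \eqref{wid} and \eqref{deta}, this yields
\be
\overline{|s_+-s_-^*|^2}\le8\Big(\frac\gamma\eta-\partial_\eta\gamma\Big)+K\gamma.
\label{kot}
\ee

Suppose that $\gamma$ vanishes on a set $Z\subset[0,E_1]$ of positive measure. For almost every $E\in Z$, the quantities $\gamma/\eta$ and $\partial_\eta\gamma$ have the same finite limit, so the right hand side of \eqref{kot} tends to zero. For almost every realization, the boundary values at $q=0$ then satisfy
\be
s_+(E+i0)=s_-^*(E+i0)\quad\mbox{for almost all }E\in Z.
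\label{reflless}
\ee
This relation extends to every realization in the support of the probability distribution. Indeed, such a realization is a limit, site by site, of realizations obeying \eqref{reflless}. By \eqref{local}, the potentials $\W$ converge locally uniformly, so $s_\pm(\zeta)$ converge for $\eta>0$. For uniformly bounded analytic functions this implies weak convergence of the boundary values, which preserves \eqref{reflless}.

The support contains realizations with a single bump, that is, with $\omega_0=t$ for arbitrarily small $t>0$ and all other $\omega_n=0$. Comparing with $\tilde v=0$ in \eqref{local}, we find
\be
\W=\lambda t\,(\rho_N*u)(q-x_0)+O(t^2e^{-\sigma|q|}).
\ee
For this short-range potential and $E=k^2>0$, the solutions $\psi_\pm$ tend to the outgoing waves. Equation~\eqref{reflless} says that $\psi_+\propto\psi_-^*$, which means that there is no reflection. However, the reflection amplitude has the modulus
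\be
\frac{\lambda t}{2k}\,|\hat u(2k)|\,F_N(k)+O(t^2),
\ee
where $\hat u(k)=\int dx\,u(x)e^{ikx}$. The zeros of the entire function $\hat u$ are isolated, and $F_N>0$. Choose a compact subset of $Z$, of positive measure, on which $k\,\hat u(2k)\ne0$. For small $t$ the amplitude vanishes nowhere on it, which contradicts \eqref{reflless}. Hence $\gamma(E)>0$ almost everywhere in the window.

\subsection{Localized eigenstates}
\label{alb}

It remains to pass from almost every energy to the energies that carry the spectrum of $H$. We use Kotani's method of averaging over a single variable \cite{kotani86}.

Call $E$ {\it regular} for a given realization if $\gamma(E)>0$ and if, on each half-line, Eq.~\eqref{exact} has two solutions for which $|q|^{-1}\ln(|\psi|^2+|\psi'|^2)$ tends to $-\gamma(E)$ and $+\gamma(E)$. Let $S$ be the set of the other energies in $[0,E_1]$. By the Oseledets theorem \cite{ruelle} and Fubini's theorem, $S$ almost surely has zero measure.

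The set $S$ does not depend on the value of any one $\omega_n$. This is a case of the stability of Lyapunov exponents under exponentially decaying perturbations \cite{ruelle}, and it can be checked directly. By \eqref{local}, a change of $\omega_n$ adds to $\W$ a term $D(q)=O(e^{-\sigma|q|})$. Let $\psi_1$ and $\psi_2$ be the decaying and the growing solution on $q>0$, with $\psi_1\psi_2'-\psi_1'\psi_2=1$. Solutions of the new equation are obtained from
\be
\tilde\psi_i(q)=\psi_i(q)-\int_{q_1}^\infty ds\,\psi_1(q_>)\psi_2(q_<)D(s)\tilde\psi_i(s),
\ee
where $q_>$ and $q_<$ are the larger and the smaller of $q$ and $s$. For any $\epsilon>0$, the product $\psi_1(q_>)\psi_2(q_<)$ is bounded by $Ke^{-\gamma|q-s|/2+\epsilon(q+s)}$. In both norms $\sup_{q>q_1}e^{(\pm\gamma/2-\epsilon)q}|\tilde\psi(q)|$, the integral operator is then bounded by $K\int_{q_1}^\infty ds\,e^{(2\epsilon-\sigma)s}$. This is less than one if $2\epsilon<\sigma$ and $q_1$ is large. We get two independent solutions, bounded together with their derivatives by $Ke^{(\mp\gamma/2+\epsilon)q}$. Their Wronskian is a nonzero constant, which gives matching lower bounds. Since $\epsilon$ is arbitrarily small, and the same argument applies for $q<0$, regularity is preserved.

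Now write $H=H'+\lambda\omega_nB_n$, with
\be
B_n=\frac1N\sum_ju(q+y_j-x_0-n\ell)\ge0.
\ee
The spectral averaging inequality \cite{combes} states that, for self-adjoint $H'$, bounded $B\ge0$ and any Borel set $S$ of Lebesgue measure $|S|$,
\be
\int dt\,\|1_S(H'+tB)B^{1/2}\Theta\|^2\le|S|\,\|\Theta\|^2.
\ee
Here $1_S$ is the spectral projector, and the norm is that of the full Hilbert space. In our case $S$ is independent of $\omega_n$, $|S|=0$, and $\omega_n$ has a density. Taking a countable dense set of vectors $\Theta$, we find that almost surely $1_S(H)B_n=0$ for all $n$. Since $\sum_nB_n=1$, it follows that $1_S(H)=0$.

Finally we need to know that the spectrum is carried by admissible solutions. Let $\Pi$ be the spectral projector of $H$ on $[0,E_1]$, let $P=|\chi\ra\la\chi|$, and let $\tilde H=H+(N-1)P$. By \eqref{gap}, $\tilde H\ge N-1$. Integration of the time derivative of $e^{-t\tilde H}e^{tH}\Pi$ gives
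\be
\Pi=(N-1)\int_0^\infty dt\,e^{-t\tilde H}P\,\Pi\,e^{tH}.
\label{proj}
\ee
Take the weight $h(q)=(1+\kappa^2q^2)^{-1/2}$, for which $|h'/h|\le\kappa/2$. As in Sec.~\ref{oneb}, the norm of $he^{-t\tilde H}h^{-1}$ is at most $e^{-(N-1-\kappa^2/4)t}$, while the norm of $\Pi e^{tH}$ is at most $e^{E_1t}$. The operator $hP\Pi$ is Hilbert-Schmidt, since $hP(1-\partial_q^2)^{-1}$ is Hilbert-Schmidt and $(1-\partial_q^2)\Pi$ is bounded. By \eqref{proj}, $h\Pi$ is Hilbert-Schmidt as well.

The expansion in generalized eigenfunctions \cite{psw} now applies. It states that for every $E\in[0,E_1]$, apart from a set with zero spectral projector, Eq.~\eqref{schr} has a nonzero solution with $h\Psi$ square integrable. This solution is polynomially bounded, hence admissible, and the corresponding $\psi$ is polynomially bounded too. Since $1_S(H)=0$, we may assume that $E$ is regular. Then $\psi$ has to be the decaying solution on both sides.

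This proves the main result. {\it For every $N\ge2$ and every potential \eqref{alloy} obeying \eqref{cond}, almost surely the spectrum of the $N$-body Hamiltonian in $[0,E_1]$ is pure point. Every eigenstate in this window satisfies}
\be
\lim_{|q|\to\infty}\frac{\ln\left(\|\Psi(q)\|^2+\|\Psi'(q)\|^2\right)}{|q|}=-\gamma(E)<0.
\label{loc}
\ee
By \eqref{bound}, the atoms in these states are also exponentially bound to their CM.

There is a direct consequence for the dynamics. Take a normalized initial state $\Psi_0=f_0\chi$, that is, an undeformed soliton in a smooth CM wavepacket. Let $p_L(t)$ be the probability that any atom is found farther than $L$ from the origin at time $t$. Approximating $\Pi\Psi_0$ by a finite sum of eigenstates, we obtain
\be
\lim_{L\to\infty}\sup_t\,p_L(t)\le\|(1-\Pi)\Psi_0\|^2\le\frac{(\|f_0''\|_2+\lambda)^2}{E_1^2},
\ee
where the second step uses $\|(1-\Pi)\Psi_0\|\le\|H\Psi_0\|/E_1$ in the full Hilbert space. For fixed $f_0$ and $\lambda$ we may choose $E_1=(N-1)/2$. The soliton then stays confined for all times, up to a probability $O(N^{-2})$.

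\section{Localization length}
\label{ll}

\subsection{Large number of atoms}
\label{lla}

The example of Ref.~\cite{sdz} has $N=100$, an r.m.s. amplitude of $v$ equal to $0.8$, and $E$ up to about $1$. The Born approximation was found to fail there. This suggests the limit $N\to\infty$ at fixed $v$ and $E$, with no expansion in the disorder strength. Here $v\ge0$ may be any stationary ergodic potential that is bounded, with a bounded continuous derivative. We fix $E_0>0$ and take $E_1=(N-1)/2$. In this subsection the constants $K$ do not depend on $N$.

For large $N$, condition \eqref{cond} holds, and \eqref{slow} is valid in the rectangle $-1<E<E_0+1$, $0\le\eta<1$. Let $W_{\rm ref}$ be either $W$ or $W_\infty$. By \eqref{error} and \eqref{shape}, $|\W-W_{\rm ref}|\le\epsilon$, with $\epsilon=K/N^2$ in the first case and $\epsilon=K/N$ in the second. We interpolate by setting
\be
p_t=\zeta-W_{\rm ref}-t(\W-W_{\rm ref}),\qquad0\le t\le1.
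\ee
Equations~\eqref{pprop}-\eqref{deta} hold for each $t$, and $|p_t|\le K$. The last line of \eqref{ricc} is also valid with the dot standing for $\partial_t$. It gives
\be
|\partial_t\gamma_t|\le2\epsilon\,\overline{|G_t|}.
\label{dt}
\ee

We need a bound on $G_t$ near the real axis, and drop the index $t$. Adding the vanishing average of $[\ln(m_++i)]'$ to $w$ gives
\be
w=\overline{(im_+-p)/(m_++i)},
\ee
so that $|w|\le1+\sup|p|\le K$. Hence $\int_0^{E_0}dE\,\im\dot w\le K$ for every $\eta$. Together with \eqref{deta}, this implies
\be
\int_0^{E_0}dE\;\overline{\im G}\le K,\qquad\int_0^{E_0}dE\,|\partial_\eta\gamma|\le K.
\label{l1}
\ee
Since $G$ is analytic with $\im G>0$, the Schwarz-Pick inequality gives $|\dot G|\le2\,\im G/\eta$ for $\eta\le1/2$. We integrate it downwards from $\eta=1/2$, where $\overline{|G|}\le2\gamma\le K$. The result is
\be
\int_0^{E_0}dE\;\overline{|G(E+i\eta)|}\le K\ln\frac1\eta.
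\label{log}
\ee

To compare $\gamma_1$ with $\gamma_0$ on the real axis, we move both to the height $\eta$. By \eqref{l1} this costs $K\eta$ in the integral over $E$. At that height, \eqref{dt} and \eqref{log} bound the integrated difference by $K\epsilon\ln(1/\eta)$. We choose $\eta=\epsilon$. Let $\gamma_\infty$ and $\gamma_W$ be the Lyapunov exponents of $-\partial_q^2+W_\infty$ and $-\partial_q^2+W$. {\it Then the many-body exponent satisfies}
\bea
\int_0^{E_0}dE\,|\gamma(E)-\gamma_\infty(E)|&\le&K\,\frac{\ln N}{N},\label{largeN1}\\
\int_0^{E_0}dE\,|\gamma(E)-\gamma_W(E)|&\le&K\,\frac{\ln N}{N^2}.\label{largeN2}
\eea
The Hamiltonian of Ref.~\cite{sdz} thus gives the exact large-$N$ limit of the inverse localization length. This includes its dependence on the higher moments of the disorder, and so on the sign of the fluctuations. Replacing the mean field profile by $\rho_N$ improves the error bound by one power of $N$.

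\subsection{Weak disorder}
\label{llb}

We now fix $N$ and any energy $0<E<N-1$, and let $\lambda\to0$ in \eqref{alloy}. We exclude the values of $E$ for which $2\ell\sqrt E/\pi$ is an integer, where lattice resonances can occur \cite{kappus}. We use the phase method of Pastur and Figotin \cite{pastur}, see also \cite{cs} for correlated potentials. The point to be checked is that the many-body term in $\W$, although of order $\lambda^2$, does not contribute to $\gamma$ at that order.

Set $x_0=0$, $\nu_n=\omega_n-\overline\omega$, $k^2=E-\lambda\overline\omega$ and $g=\rho_N*u$, so that $g(x)\le Ke^{-|x|}$. Then
\be
X\equiv\W-\lambda\overline\omega=\lambda\sum_n\nu_n\,g(q-n\ell)+\lambda^2Y(q).
\ee
By \eqref{error} and \eqref{local}, $Y$ is bounded, and a change of $\omega_n$ alters it by at most $Ke^{-\sigma|q-n\ell|}$. The substitution $\psi={\cal R}\sin\theta$, $\psi'=k{\cal R}\cos\theta$ leads to
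\be
\theta'=k-\frac Xk\sin^2\theta,\qquad\gamma=\frac1k\,[\![X\sin2\theta]\!].
\label{prufer}
\ee
The double bracket is the average over the disorder and over $0<q<L$, with $L\to\infty$ at the end. The phase $\theta(0)$ is nonrandom. It is chosen so that almost surely it is not the phase of a decaying solution, which excludes at most countably many values.

Two properties of $\theta$ are needed. First, a shift of $q$ by $\ell$ multiplies $e^{2ij\theta}$ by $e^{2ijk\ell}+O(\lambda)$, but does not change the average. For any bounded, nonrandom, $\ell$-periodic function $I(q)$, it follows that
\be
[\![I\,e^{2ij\theta}]\!]=O(\lambda),\qquad j=1,2.
\label{equi}
\ee
Second, a change of $\omega_n$ produces a change $\Delta\theta$ with $|\Delta\theta'|\le K\lambda(|\Delta\theta|+e^{-\sigma|q-n\ell|})$. For small $\lambda$, Gronwall's inequality gives
\be
|\Delta\theta(q)|\le K\lambda\,e^{\sigma(q-n\ell)/2}.
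\label{infl}
\ee

Consider the many-body term. The covariance of two functions of independent variables is at most the sum over $n$ of the products of their largest variations with $\omega_n$. By \eqref{infl}, the covariance of $Y(q)$ and $\sin2\theta(q)$ is therefore $O(\lambda)$. Since $\overline{Y(q)}$ is periodic, \eqref{equi} gives $[\![\lambda^2Y\sin2\theta]\!]=O(\lambda^3)$.

For the linear term, let $\theta_n$ be the phase obtained with $\nu_n$ set to zero. It is independent of $\nu_n$. We subtract the equations for $\theta$ and $\theta_n$, and use \eqref{infl} and $\theta_n(s)=\theta_n(q)-k(q-s)+O(\lambda|q-s|)$. This gives
\bea
\theta(q)-\theta_n(q)&=&-\frac{\lambda\nu_n}{k}\int_0^qds\,g(s-n\ell)\cr
&&\times\sin^2[\theta_n(q)-k(q-s)],
\eea
up to an error $K\lambda^2e^{\sigma|q-n\ell|/2}$. We expand $\sin2\theta$ around $\theta_n$, average over $\nu_n$, and then replace $\theta_n$ by $\theta$. We find
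\bea
\overline{\nu_n\sin2\theta(q)}&=&-\frac{2\lambda\overline{\nu^2}}{k}\int_0^qds\,g(s-n\ell)\cr
&&\times\overline{\cos2\theta(q)\sin^2[\theta(q)-k(q-s)]},\qquad
\eea
up to $K\lambda^2e^{\sigma|q-n\ell|}$. These errors are summable against $g(q-n\ell)$, since $\sigma<1$. The lower limit of the integral can be moved to $-\infty$ when $L\to\infty$. The product under the overbar equals $-\frac14\cos2k(q-s)$ plus terms in $e^{\pm2i\theta}$ and $e^{\pm4i\theta}$. After the sum over $n$ these terms have periodic coefficients, so \eqref{equi} removes them. What remains is
\be
\gamma=\frac{\lambda^2\overline{\nu^2}}{2k^2\ell}\int\!dq\!\int_{-\infty}^q\!\!ds\,g(q)g(s)\cos2k(q-s)+O(\lambda^3).
\ee
The double integral equals $|\hat u(2k)|^2F_N^2(k)/2$. We may also replace $k$ by $\sqrt E$ at this order. With the power spectrum of the disorder, ${\cal S}(k)=\lambda^2\overline{\nu^2}|\hat u(k)|^2/\ell$, {\it the inverse localization length of the $N$-body problem is}
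\be
\gamma=\frac{{\cal S}(2k)}{4k^2}\prod_{j=1}^{N-1}\Big(1+\frac{k^2}{j^2}\Big)^{-2}+O(\lambda^3).
\label{born}
\ee

The formula of Refs.~\cite{smdz,muller} has $(\pi k/\sinh\pi k)^2$ in place of the product. Throughout the band $0<E<N-1$, the ratio of the two leading terms is
\be
\prod_{j\ge N}\Big(1+\frac{E}{j^2}\Big)^2=\exp\left[\frac{2E}{N}+O\Big(\frac1N\Big)\right].
\ee
Note that $E/N$ is the kinetic energy of the soliton in units of $|\mu|$. For a slow soliton the correction is small, in agreement with \eqref{largeN1}. At a finite fraction of the break-up energy it persists as $N\to\infty$, and close to the threshold the localization length is shorter than the frozen-shape value by a factor $e^2\approx7.4$. The limit $\lambda\to0$ is taken first here, and for large $N$ both lengths are very long at such energies.

\section{Conclusions}

We have shown that, below the break-up threshold, $N$ attractive bosons in a weak and smooth potential obey an exact local Schr\"odinger equation for their center of mass. All virtual excitations of the soliton are contained in its energy-dependent potential. From this equation we proved that the many-body eigenstates are exponentially localized for any number of atoms and arbitrarily weak disorder. The effective Hamiltonian of Ref.~\cite{sdz} gives their localization length in the limit of large $N$ at fixed energy, and Eq.~\eqref{born} gives it at weak disorder for every $N$.

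The proofs have limits. They require a bounded potential, so an ideal optical speckle is not covered. Condition \eqref{cond} compares $NV$, and not $V$, with the binding energy, and we have not optimized the constant $c_0$. It leaves out a layer below the threshold, whose width vanishes with the disorder strength. We make no statement about higher energies, where the soliton can lose atoms.

\end{document}
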